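\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\cover}{cover}
\DeclareMathOperator{\sa}{sa}
\newcommand{\w}{\mathbf{w}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the String Attractor Dichotomy\\ for Automatic Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Schaeffer and Shallit that smallest string attractors of the length-$n$ prefixes of an automatic sequence have size $\Theta(1)$ or $\Theta(\log n)$, that one can decide which, and that in the first case the sizes form a computable automatic sequence. The proof identifies the dividing line: the size is bounded exactly when some suffix of the sequence is uniformly recurrent. It also covers a case that the original argument misses.
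\end{abstract}

\section{Introduction}

String attractors are due to Kempa and Prezza \cite{KP}. A set $S$ of positions of a finite word $x$ is a \emph{string attractor} if each nonempty factor of $x$ has an occurrence in $x$ containing a position of $S$. For instance, the first three positions of {\tt banana} form a string attractor, and two positions cannot suffice, as there are three different letters. For an infinite word $\w$ over a finite alphabet, let $\gamma_\w(n)$ be the least size of a string attractor of its length-$n$ prefix.

Schaeffer and Shallit \cite[Theorem 18]{SS} stated that if $\w$ is $k$-automatic, then $\gamma_\w(n)$ is $\Theta(1)$ or $\Theta(\log n)$, that the alternative is decidable, and that in the bounded case an automaton for $\gamma_\w$ can be computed. Restivo, Romana, and Sciortino \cite{RRS} quote this dichotomy and obtain an analogue for fixed points of binary morphisms. The only proof of the theorem that we know of is the one in \cite{SS}. That proof has a gap: it applies a bound for linearly recurrent words to a suffix known only to be recurrent. Remark~\ref{cantor} shows that the step can fail.

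In this note we prove the whole theorem (Theorem~\ref{main}), using no outside result except the decision procedure for automatic sequences. Three things shorten the argument. For the constant upper bound, we pick each attractor position once, from a chain of nested intervals, so that no positions have to be perturbed or exchanged. For the lower bound, factors that occur exactly once replace the auxiliary automatic sets of \cite{SS}. Finally, the algorithm does not compute appearance or recurrence constants.

Several ingredients come from \cite{SS}: the pumping argument, the grouping of factors by dyadic length, the idea that recurrence lets one position serve many lengths, the use of nonrecurrent factors for lower bounds, and the first-order description of attractors. We settle the missing case by counting return words, a standard tool (see Durand \cite{Durand}). This extends an argument of \cite{RRS}, which counts maximal repetitions of a fixed word.

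Positions start at $0$. We write $[i..j]$ for $\{i,i+1,\ldots,j\}$, and $\w[i..j]$ for the factor at those positions. An infinite word is \emph{uniformly recurrent} if each of its factors occurs infinitely often, with bounded gaps. Equivalently, for each $\ell$ there is a $y$ such that every length-$y$ factor contains all the length-$\ell$ factors.

\section{Automatic sequences}

Fix $k\ge 2$. A word $\w$ is \emph{$k$-automatic} if a finite automaton with output computes $\w[n]$ from the base-$k$ digits of $n$. By a \emph{formula} we mean a first-order formula over $\mathbb N$ built from addition, order, constants, and the tests $\w[i]=b$ for letters $b$. We use the following classical result \cite{BHMV,CRS}.

\begin{theorem}\label{logic}
Given an automaton for $\w$ and a formula, one can compute an automaton accepting exactly the tuples that satisfy the formula. Tuples are read in parallel in base $k$, most significant digit first, with leading zeros allowed. In particular, the truth of a formula without free variables is decidable.
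\end{theorem}

Equality of factors is expressed by
\[
\eq(i,j,\ell) := \forall t\ \bigl(t<\ell \implies \w[i+t]=\w[j+t]\bigr).
\]
All our quantitative information about $\w$ comes from the next lemma, a variant of \cite[Lemma~11]{SS}.

\begin{lemma}\label{linear}
Let $\w$ be $k$-automatic, and let $\varphi(m,y)$ be a formula that has a solution $y$ for each $m\geq 1$. Then there is an integer $C\ge2$ such that it has a solution $y<Cm$ for each $m\ge1$.
\end{lemma}

\begin{proof}
Take an automaton for $\varphi$ with $s$ states, and put $C=k^s$. Let $y$ be the least solution for $m$. If $y\geq Cm$, then $y$ has at least $s$ more digits than $m$, so a state repeats while the automaton is reading the leading zeros of $m$. Deleting this loop leaves $m$ unchanged and gives a solution with fewer digits than $y$, a contradiction.
\end{proof}

\section{Upper bounds}

This section applies to all infinite words. It recovers the two general bounds of \cite[Theorems 15 and 17]{SS}.

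\begin{lemma}\label{upper}
Let $A\geq 1$ be an integer such that, for all $\ell\geq 1$, every length-$\ell$ factor of $\w$ occurs in $\w[0..A\ell-1]$.
\begin{itemize}
\item[(a)] We have $\gamma_\w(n)\le 4A(1+\log_2 n)$.
\item[(b)] Suppose also that $R$ is an integer such that, for all $\ell\geq 1$, every length-$\ell$ factor occurs in every factor of length $R\ell$. Then $\gamma_\w(n)\le 4A(1+q)$, where $q=\lceil\log_2 (4AR)\rceil$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\geq 0$, let $P_j$ be the prefix of $\w$ of length $4A\cdot2^j$. Cut it into \emph{blocks} of length $2^j$, numbered $0,\ldots,4A-1$. The \emph{level} of a nonempty factor $f$ is the integer $i\geq 0$ with $2^{i+1}-1\le |f|\le 2^{i+2}-2$. These inequalities give
\begin{equation}\tag{$*$}
\text{the first occurrence of a level-$i$ factor lies in $P_i$ and contains a whole block of $P_i$.}
\end{equation}

(a) The factors of $\w[0..n-1]$ have level at most $\log_2 n$. By $(*)$, the positions $t2^i<n$ with $0\le t<4A$ and $0\le i\le\log_2 n$ form a string attractor.

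(b) Let $J\geq 0$ be least with $|P_J|>n$. Every occurrence of a factor of level at least $J$ contains a multiple of $2^J$. We take the multiples of $2^J$ in $[0..n-1]$, of which there are at most $4A$.

For the lower levels, note that $2^j\ge R\,|P_{j-q}|$ when $j\ge q$. So each block of $P_j$ contains a copy of $P_{j-q}$. For each block number $t$, and each $j\geq 0$ with $J-q\le j<J$, choose nested intervals inside $[0..n-1]$ as follows:
\[
P_j\ \supseteq\ \text{its block $t$}\ \supseteq\ \text{a copy of $P_{j-q}$}\ \supseteq\ \text{its block $t$}\ \supseteq\ \text{a copy of $P_{j-2q}$}\ \supseteq\ \cdots .
\]
Stop at block $t$ of a copy of $P_{j \bmod q}$, and take one position from this last block. This adds at most $4Aq$ positions.

Now let $f$ have level $i<J$, and let $t$ be the number of a block given by $(*)$. The chain for this $t$ and for $j\equiv i \pmod q$ passes through block $t$ of a copy of $P_i$. In that copy, an occurrence of $f$ contains block $t$, and hence the position taken from the chain.
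\end{proof}

\section{The lower bound}

\begin{lemma}\label{lower}
If $\w$ is $k$-automatic and has no uniformly recurrent suffix, then $\gamma_\w(n)=\Omega(\log n)$.
\end{lemma}

\begin{proof}
Let $S$ be a string attractor of $\w[0..n-1]$.

\medskip\noindent
\emph{Case 1: some nonempty factor $u$ occurs infinitely often, with unbounded gaps.}
Call $[i..i'+|u|-1]$ a \emph{return interval} if $i<i'$ are consecutive starting positions of $u$. The word on such an interval contains $u$ as a prefix, as a suffix, and nowhere else, so all its occurrences are return intervals. Thus if $[0..n-1]$ contains a return interval of some length, then $S$ meets a return interval of that length. On the other hand, a position $p$ lies in at most $|u|+1$ return intervals: at most one has $i\le p<i'$, and the others have $p-|u|<i'\le p$.

Apply Lemma~\ref{linear} to ``$[0..y-1]$ contains a return interval of length at least $m$'', which is a formula because $u$ is fixed. Taking $m=1,C,C^2,\ldots$, we find in $[0..n-1]$ a return interval with length in $[C^r..C^{r+1}-1]$ whenever $C^{r+1}\le n$. These lengths are distinct, so
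\[
|S|\ge \lfloor\log_C n\rfloor/(|u|+1).
\]

\noindent
\emph{Case 2: there is no such factor.}
We claim that for each $m$ there is a $y>m$ such that $\w[m..y-1]$ occurs exactly once in $\w$. The suffix starting at $m$ is not uniformly recurrent, so by the case assumption one of its factors occurs only finitely often. Hence so does $\w[m..y-1]$, for large $y$. The suffixes of $\w$ are pairwise distinct, since otherwise one of them would be periodic, and thus uniformly recurrent. So increasing $y$ eliminates each of the finitely many occurrences other than the one at $m$. This proves the claim.

Applying Lemma~\ref{linear} to the formula $y>m\,\wedge\,\forall i\ (\eq(i,m,y-m)\implies i=m)$, we may take $y<Cm$. Therefore $S$ meets $[C^r..C^{r+1}-1]$ whenever $C^{r+1}\le n$, and $|S|\ge\lfloor\log_C n\rfloor$.
\end{proof}

\section{The dichotomy}

\begin{theorem}\label{main}
Let $\w$ be a $k$-automatic word, given by an automaton.
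\begin{itemize}
\item[(a)] If $\w$ has a uniformly recurrent suffix, then $\gamma_\w(n)=\Theta(1)$. Otherwise $\gamma_\w(n)=\Theta(\log n)$.
\item[(b)] One can decide which alternative holds.
\item[(c)] In the bounded case, $\gamma_\w(1)\gamma_\w(2)\cdots$ is $k$-automatic, and one can compute an automaton for it.
\end{itemize}
\end{theorem}

\begin{proof}
The formula
\[
\cover(a,j,\ell,y):=\forall i\geq a\ \exists p\ \bigl(j\le p\ \wedge\ p+\ell\le j+y\ \wedge\ \eq(i,p,\ell)\bigr)
\]
says that $\w[j..j+y-1]$ contains every length-$\ell$ factor of the suffix starting at $a$.

(a) Suppose the suffix $\mathbf v$ starting at $a$ is uniformly recurrent. Lemma~\ref{linear}, applied to $\forall j\ge a\ \cover(a,j,\ell,y)$, shows that $\mathbf v$ satisfies the hypotheses of Lemma~\ref{upper}(b) with $A=R=C$. So $\gamma_{\mathbf v}$ is bounded. For $n>a$, a string attractor of $\mathbf v[0..n-a-1]$, shifted by $a$ and joined with $[0..a-1]$, is a string attractor of $\w[0..n-1]$. Hence $1\le\gamma_\w(n)\le a+\gamma_{\mathbf v}(n-a)=O(1)$.

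If there is no such suffix, then $\gamma_\w(n)=\Omega(\log n)$ by Lemma~\ref{lower}. As there are finitely many factors of each length, Lemma~\ref{linear} applies to $\cover(0,0,\ell,y)$. Lemma~\ref{upper}(a) then gives $\gamma_\w(n)=O(\log n)$.

(b) By (a), it suffices to decide $\exists a\ \forall\ell\ \exists y\ \forall j\ge a\ \cover(a,j,\ell,y)$, which Theorem~\ref{logic} does.

(c) For fixed $c\geq 1$ and for $n\geq 1$, the inequality $\gamma_\w(n)\le c$ is expressed by
\begin{align*}
\sa_c(n):={}&\exists p_1,\ldots,p_c<n\ \ \forall i,\ell\ \Bigl((\ell\ge1\,\wedge\, i+\ell\le n)\implies\\
&\qquad\exists j\ \bigl(j+\ell\le n\,\wedge\,\eq(i,j,\ell)\,\wedge\,\textstyle\bigvee_{r=1}^c (j\le p_r<j+\ell)\bigr)\Bigr).
\end{align*}
Test $\forall n\ \sa_c(n+1)$ for $c=1,2,\ldots$. Since $\gamma_\w$ is bounded, the test succeeds at some $c=B$. Now run the automata for $\sa_1(n+1),\ldots,\sa_B(n+1)$ in parallel, and output the least index whose automaton accepts. This computes $\gamma_\w(n+1)$ from $n$.
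\end{proof}

\begin{remark}\label{cantor}
A recurrent suffix is not enough for boundedness. Consider the Cantor word $\mathbf c=101000101\cdots$, the $3$-automatic fixed point of $h\colon 1\to101,\ 0\to000$. Since $h^{j+1}(1)=h^j(1)\,0^{3^j}h^j(1)$, every factor occurs infinitely often. The set $N$ in the proof of \cite[Theorem~18]{SS} is therefore empty, and that proof places $\mathbf c$ in the bounded case. But $10^{3^j}1$ is a factor for every $j$, so Case~1 of Lemma~\ref{lower} applies with $u=1$, and $\gamma_{\mathbf c}(n)=\Theta(\log n)$. The unboundedness of $\gamma$ for words of this shape was observed in \cite{RRS}.
\end{remark}

\section{Other numeration systems}

The dichotomy is stated in \cite[Theorem~18]{SS} for base $k$, but that paper also uses ``automatic'' in a wider sense. There each natural number has a unique representation, the representations form a regular language, and a finite automaton recognizes addition. Theorem~\ref{main} holds for these systems too. The analogue of Theorem~\ref{logic} is standard \cite{KN}, and our only other use of base $k$ was in Lemma~\ref{linear}, which can be proved as follows.

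Write $\|x\|$ for the length of the representation of $x$, and $M(\ell)$ for the number of $x$ with $\|x\|\le\ell$. Let $g(m)$ be the least solution of $\varphi(m,y)$, with $g(0)=0$. The relation $y\le\max(m,g(m))$ is given by a formula, and holds for only finitely many $y$ for each $m$. By pumping, there is a constant $s$ such that it implies $\|y\|\le\|m\|+s$. Thus $0,\ldots,g(m)$ all have length at most $\|m\|+s$, and every $x\geq m$ has length at least $\|m\|-s$. It follows that
\[
g(m)<M(\|m\|+s)\qquad\text{and}\qquad M(\|m\|-s-1)\le m .
\]
Pumping also shows that each long representation arises from a shorter one by inserting a word of bounded length at a bounded distance from the start. So there is a constant $D$ with $M(\ell+1)\le D\,M(\ell)$ for all large $\ell$. Hence $g(m)<D^{2s+1}m$ for all but finitely many $m$, and enlarging the constant covers the remaining $m\geq1$.

\end{document}
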